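\documentclass{article}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\title{On the concentration of the minimal length of addition chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $\ell(n)$ be the length of a shortest addition chain for $n$. In 1960, Erd\H{o}s showed that $\ell(n)-\log_2 n$ is usually asymptotic to $\log n/\log\log n$, and asked for an asymptotic distribution function. Known estimates leave room for fluctuations of size $(\log n)^{1-o(1)}$. We show that the fluctuations are exponentially smaller. If $R$ is the nondecreasing rearrangement of $\ell$ and $\psi(n)\to\infty$, then
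$$
|\ell(n)-R(n)|\le \psi(n)\frac{\log\log n}{\log\log\log n}
$$
outside a set of logarithmic density zero. Consequently, $\ell$ has no nondegenerate limiting distribution on any scale of larger order than $\log\log n/\log\log\log n$. We also obtain exponential tail bounds, and we estimate the number of $n\in[2^m,2^{m+1})$ with $\ell(n)\le m+r$ when $r$ is close to its median value. The proofs use the recently established zero-free half-plane for the Riemann zeta function. Vinogradov's classical method is already enough to bound the fluctuations by $(\log n)^{2/3}$.
\end{abstract}

\section{Introduction}

An {\it addition chain} of length $k$ for $n$ is a sequence $1=a_0<a_1<\cdots<a_k=n$ in which every term after the first is the sum of two earlier terms, possibly equal. The least possible length is written $\ell(n)$. For example,
$$
1,\,2,\,3,\,6,\,12,\,15\qquad\mbox{and}\qquad 1,\,2,\,4,\,8,\,16
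$$
are shortest chains, so that $\ell(15)=5$ while $\ell(16)=4$. Thus $\ell$ is not monotonic. Our subject is the typical size of its oscillations.

The function $\ell$ was introduced by Scholz \cite{scholz} and subsequently studied by Brauer \cite{brauer}, Erd\H{o}s \cite{erdos}, Thurber \cite{thurber}, Sch\"onhage \cite{schonhage} and De Koninck, Doyon and Verreault \cite{DDV1,DDV2}, among many others. Knuth \cite[\S4.6.3]{knuth} gives a detailed account.

Let $I_m$ be the set of integers in $[2^m,2^{m+1})$, and write $s(n)=\ell(n)-m$ for $n\in I_m$. Brauer's method of 1939 gives
\begin{equation}\label{brauer}
0\le s(n)\le\phi(m),\qquad\mbox{where}\qquad
\phi(k):=\min_{h=1,2,\ldots}\left(\frac kh+2^h\right).
\end{equation}
The function $\phi$ is increasing, and taking $h=\lfloor\log_2k-2\log_2\log_2k\rfloor$ shows that
\begin{equation}\label{phi}
\phi(k)\le\frac{k}{\log_2k}\left(1+O\left(\frac{\log\log k}{\log k}\right)\right)\qquad(k\to\infty).
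\end{equation}
In 1960, Erd\H{o}s \cite{erdos} proved that Brauer's bound is usually sharp to first order:
\begin{equation}\label{erdos}
\ell(n)=\log_2n+(1+o(1))\frac{\log n}{\log\log n}
\end{equation}
on a set of density one. He then asked for finer information, and specifically for an asymptotic distribution function.

De Koninck, Doyon and Verreault approached this question by means of
$$
F(m,r):=\#\{n\in I_m:\ell(n)\le m+r\},
$$
which we define for all real $r$. For each fixed $0<c<\log2$, they proved in \cite{DDV2} that
\begin{equation}\label{DDV}
K_1^rm^r\le F(m,r)\le K_2^rm^r\qquad(m^{0.9}<r\le cm/\log m)
\end{equation}
for large $m$ and integral $r$, and that the upper bound persists for larger $r$. In the range of \eqref{DDV}, the integers counted form an exponentially small part of $I_m$. For typical integers, the upper bound for $F$ and \eqref{brauer} confine $\ell(n)$ to an interval of length
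$$
O\left(\frac{\log n\,\log\log\log n}{(\log\log n)^2}\right).
$$
We have found no bound in the literature for the typical fluctuations that is smaller than $(\log n)^{1-o(1)}$. The length of the chain produced by the binary method has Gaussian fluctuations of order $\sqrt{\log n}$, and one might expect similar behaviour from $\ell(n)$. We show that $\ell(n)$ is far more rigid.

Following Knuth, let $d(r)$ be the number of solutions of $\ell(n)=r$. Put
$$
D(r):=\#\{n\ge1:\ell(n)\le r\},\qquad R(x):=\min\{r\in\mathbb Z:D(r)\ge x\}\quad(x\ge1).
$$
Then $R(1),R(2),\ldots$ is the sequence $\ell(1),\ell(2),\ldots$ sorted in nondecreasing order:
$$
\begin{array}{c|cccccccccccccccc}
n&1&2&3&4&5&6&7&8&9&10&11&12&13&14&15&16\\ \hline
\ell(n)&0&1&2&2&3&3&4&3&4&4&5&4&5&5&5&4\\
R(n)&0&1&2&2&3&3&3&4&4&4&4&4&5&5&5&5
\end{array}
$$
Recall that a set $\mathcal E$ has logarithmic density zero if $\sum_{n\in\mathcal E,\,n\le x}1/n=o(\log x)$. Our main result is the following.

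\begin{theorem}\label{t1}
Let $\psi(n)\to\infty$ arbitrarily slowly. Outside a set of logarithmic density zero,
$$
|\ell(n)-R(n)|\le\psi(n)\frac{\log\log n}{\log\log\log n}
$$
and $d(\ell(n))=n(\log n)^{o(1)}$.
\end{theorem}

This gives a negative answer to Erd\H{o}s' question on all but the very smallest scales. The next statement involves ordinary density.

\begin{corollary}\label{c1}
Let $A(x)$ and $B(x)>0$ be real functions such that
$$
B(x)\,\frac{\log\log\log x}{\log\log x}\to\infty .
$$
If the distribution of $(\ell(n)-A(x))/B(x)$ over the integers $1\le n\le x$ converges weakly to a probability measure as $x\to\infty$, then this measure is a point mass.
\end{corollary}

Theorem \ref{t1} reflects a sharp threshold for $F(m,r)$. We locate the threshold by the median
$$
\mu(m):=\min\{r\in\mathbb Z:F(m,r)\ge2^{m-1}\}.
$$
By \eqref{erdos}, we have $\mu(m)\sim m/\log_2m$. This corresponds to the value $c=\log2$ excluded from \eqref{DDV}.

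\begin{theorem}\label{t2}
Let $M$ be a sufficiently large integer, let $k$ be an integer with $48\log_2M\le k\le M$, and let $\lambda\ge1$. For all but $O(M/\lambda)$ integers $m\in[M,2M)$, the inequality
$$
\#\left\{n\in I_m:|\ell(n)-m-\mu(m)|>\frac{j\lambda k}{\log k}\right\}\le2^{m-jk/16}
$$
holds simultaneously for all integers $j\ge1$.
\end{theorem}

For the smallest admissible $k$, we have $k/\log k\asymp\log m/\log\log m$, and the right-hand side is at most $2^mm^{-2j}$. In these dyadic intervals the concentration therefore holds, around the same value, for almost all primes and for almost all members of any other set of relative density $\gg1/m$.

Let $\Theta$ be the supremum of the real parts of the zeros of the Riemann zeta function. The three results above depend on the following theorem of OpenAI \cite{QRH}. See also \cite{QRH2,Liu,Ji} for other proofs and refinements of the zero-free half-plane.

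\begin{theoremA}
The function $\zeta(z)$ has no zeros with $\Re z>7/8$. That is, $\Theta\le7/8$.
\end{theoremA}

Any bound $\Theta<1$ would serve our purpose, with different numerical constants. Our next theorem describes the approach to the threshold, in a range where \eqref{DDV} does not apply.

\begin{theorem}\label{t3}
Suppose that $t=t(M)$ satisfies $t=o(M/\log M)$ and $\log t\sim\log M$. Then, for all but $o(M)$ integers $m\in[M,2M)$,
$$
m^{-(1+o(1))t}\le\frac{F(m,\mu(m)-t)}{2^m}\le m^{-(2-2\Theta+o(1))t}.
$$
\end{theorem}

Theorem A gives $2-2\Theta\ge1/4$. Under the Riemann hypothesis, the two sides agree.

All these statements are deduced from one inequality, which compares two dyadic intervals and holds for every $m$.

\begin{theorem}\label{t4}
Fix $\theta$ with $\Theta<\theta<1$. For all integers $m\ge0$, $k\ge1$ and all real $r$,
$$
\frac{F(m,r)}{2^m}\left(1-\frac{F(m+k,r+2\phi(k))}{2^{m+k}}\right)\ll_\theta(m+k)^2\,2^{-2(1-\theta)k}.
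$$
\end{theorem}

In words, if a modest proportion of $I_m$ has short chains, then nearly all of $I_{m+k}$ has chains with hardly more excess, even when $k$ is only a constant multiple of $\log m$.

Theorem A is recent and we quote it from a preprint. We therefore also record what our method yields from classical estimates alone.

\begin{theorem}\label{t5}
For large integers $M$,
$$
\frac1M\sum_{M\le m<2M}\frac1{2^m}\sum_{n\in I_m}|\ell(n)-m-\mu(m)|\ll\frac{\log M}{\log\log M}.
$$
Without using Theorem A, the left-hand side is $O\big((M/\log M)^{2/3}\big)$.
\end{theorem}

The proofs involve no enumeration of chains. They combine three ideas, each with a history of its own. First, a chain for $n$ extends cheaply to a chain for $an+b$, by the method of Brauer \cite{brauer} in the form given to it by Straus \cite{straus}. Second, multiplication by small primes mixes very rapidly when the relevant $L$-functions have a zero-free half-plane. For residue classes and class groups, this is the expander construction of Jao, Miller and Venkatesan \cite{JMV}. We use an archimedean version, together with the argument of the expander mixing lemma \cite{AC}. Third, if a large spread at one stage forces a decrease at the next, then the spread is small on average. This principle goes back to Dekking and Host \cite{DH}, and Bolthausen, Deuschel and Zeitouni \cite{BDZ} used it to prove tightness along dense subsequences. We also mention that Shriver \cite{shriver} used repeated division with remainder to bound the related notion of integer complexity on a set of logarithmic density one.

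We do not settle every aspect of Erd\H{o}s' question. We do not know whether Theorem \ref{t1} holds with ordinary density, or whether the fluctuations are bounded in probability. Nor do we evaluate $R(n)$ explicitly to the precision of Theorem \ref{t1}.

In what follows, $\log$ is the natural logarithm and $\log_2$ is the binary one. Implied constants are absolute unless a subscript indicates otherwise, and so are $C_1$ and $C_2$. The Fourier transform is $\widehat f(t)=\int_{\mathbb R}f(u)e^{-itu}\,du$.

\section{Proving Theorem \ref{t4}}

We first bound the cost of passing from $n$ to $an+b$. We then show that any two sets that are not too sparse are joined by such a move.

\subsection{Extending a chain}

\begin{lemma}\label{affine}
Let $n\ge1$ and $k\ge0$ be integers.
\begin{enumerate}
\item If $0\le b<a<2^{k+1}$, then $\ell(an+b)\le\ell(n)+k+2\phi(k)$.
\item If $0\le b<2^k$, then $\ell(2^kn+b)\le\ell(n)+k+\phi(k)$.
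\end{enumerate}
\end{lemma}

\begin{proof}
It is enough to reach the target by the stated number of additions, in any order. Indeed, deleting repeated terms and terms larger than the target, and then sorting, leaves an addition chain.

Let $h$ attain the minimum in the definition of $\phi(k)$, and put $q=2^h$ and $J=\lfloor k/h\rfloor$. Since $2^{k+1}\le q^{J+1}$, we can write
$$
a=\sum_{i=0}^Ju_iq^i,\qquad b=\sum_{i=0}^Jv_iq^i,\qquad0\le u_i,v_i<q.
$$
Start with a shortest chain for $n$. Form $2,3,\ldots,q-1$ and $2n,3n,\ldots,(q-1)n$, using $q-2$ additions for each list. Then compute
$$
x_J=u_Jn+v_J,\qquad x_i=qx_{i+1}+u_in+v_i\quad(i=J-1,\ldots,0),
$$
omitting every operation with a zero operand. We reach $x_0=an+b$ after at most $Jh\le k$ doublings and $2J+1$ other additions. The total number of new steps is at most $k+2J+2q\le k+2\phi(k)$.

If $a=2^k$, then $u_J=2^{k-Jh}$ and the other $u_i$ vanish. The list of multiples of $n$ can then be replaced by $k-Jh$ doublings. This leaves $k$ doublings and at most $(J+1)+(q-2)\le\phi(k)$ other additions.
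\end{proof}

Taking $n=1$ in the second part recovers \eqref{brauer}. More generally, every element of $I_{m+k}$ is uniquely of the form $2^kn+b$ with $n\in I_m$ and $0\le b<2^k$. Hence $F(m+k,r+\phi(k))\ge2^kF(m,r)$, and therefore
\begin{equation}\label{rise}
\mu(m+k)\le\mu(m)+\phi(k)\qquad(m,k\ge0).
\end{equation}

\subsection{Linking two sets}

\begin{definition}
Two sets $\mathcal A\subseteq I_m$ and $\mathcal B\subseteq I_{m+k}$ are \emph{linked} if $an+b\in\mathcal B$ for some $n\in\mathcal A$ and some integers $0\le b<a<2^{k+1}$.
\end{definition}

Fix a smooth function $\omega:\mathbb R\to[0,1]$ that equals $1$ on $[-1,1]$ and vanishes outside $[-2,2]$. Let $c$ be either the von Mangoldt function $\Lambda$ or the constant function $1$. The second choice is needed only in Section \ref{mean}. With $P=2^k$, define
$$
E_c(t):=\sum_{a\ge1}\frac{c(a)}{a^{1+it}}\,\omega\left(\log\frac aP\right)-\int_{\mathbb R}\omega(v-\log P)e^{-itv}\,dv.
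$$
In both cases $\sum_{a\le x}c(a)\ll x$, and so $E_c(t)\ll1$ uniformly in $t$ and $k$.

\begin{lemma}\label{mixing}
Let $m\ge0$ and let $k$ exceed a suitable absolute constant. Suppose that $\mathcal A\subseteq I_m$ and $\mathcal B\subseteq I_{m+k}$ are not linked, and write $|\mathcal A|=\alpha2^m$ and $|\mathcal B|=\beta2^{m+k}$. Then, for either choice of $c$,
$$
\alpha\beta\le64\max_{|t|\le4^{m+k}}|E_c(t)|^2.
$$
\end{lemma}

\begin{proof}
Let $f$ and $g$ be the indicator functions of $\{u:\lfloor e^u\rfloor\in\mathcal A\}$ and $\{u:\lfloor e^u\rfloor\in\mathcal B\}$. Since $1/(n+1)\le\log(1+1/n)\le1/n$, we have
$$
\frac\alpha2\le\int f\le\alpha,\qquad\frac\beta2\le\int g\le\beta.
$$
Consider the continuous nonnegative function
$$
H(v)=\int_{\mathbb R}f(u)g(u+v)\,du.
$$
It vanishes unless $|v-\log P|<\log2$, its integral is at least $\alpha\beta/4$, and its Fourier transform $\widehat H=\widehat g\,\overline{\widehat f}$ is integrable.

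Suppose that $H(\log a)>0$ for a positive integer $a$. Then $a<2^{k+1}$, and there is a real $x$ with $\lfloor x\rfloor\in\mathcal A$ and $\lfloor ax\rfloor\in\mathcal B$. As $\lfloor ax\rfloor=a\lfloor x\rfloor+b$ with $0\le b<a$, the two sets would be linked. Hence $H(\log a)=0$ for every $a$.

By Fourier inversion,
$$
\sum_{a\ge1}\frac{c(a)}a\,\omega\left(\log\frac aP\right)H(\log a)-\int\omega(v-\log P)H(v)\,dv=\frac1{2\pi}\int\widehat H(t)E_c(-t)\,dt.
$$
The sum is zero, and $\omega(v-\log P)=1$ on the support of $H$. It follows that
\begin{equation}\label{parseval}
\frac{\alpha\beta}4\le\frac1{2\pi}\int_{\mathbb R}|\widehat f(t)|\,|\widehat g(t)|\,|E_c(-t)|\,dt.
\end{equation}

Put $T=4^{m+k}$. The Fourier transform of the indicator of an interval is at most $2/|t|$ in modulus, so that $|\widehat f(t)\widehat g(t)|\le4|\mathcal A||\mathcal B|/t^2$. The range $|t|>T$ thus contributes
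$$
\ll\frac{|\mathcal A||\mathcal B|}T=\alpha\beta2^{-k}
$$
to \eqref{parseval}, and this contribution is at most $\alpha\beta/8$ when $k$ is large. By the Cauchy--Schwarz inequality and Plancherel's theorem, the range $|t|\le T$ contributes at most
$$
\|f\|_2\|g\|_2\max_{|t|\le T}|E_c(t)|\le\sqrt{\alpha\beta}\,\max_{|t|\le T}|E_c(t)|.
$$
The lemma follows.
\end{proof}

To estimate $E_c$, put $\Omega(z)=\int\omega(v)e^{zv}\,dv$. This function is entire, and it decays faster than any power of $|\Im z|$ in the strip $|\Re z|\le1$. Let $Z_c(z)=\sum_ac(a)a^{-z}$, so that $Z_\Lambda=-\zeta'/\zeta$ and $Z_1=\zeta$. Mellin inversion gives
$$
\sum_{a\ge1}\frac{c(a)}{a^{1+it}}\,\omega\left(\log\frac aP\right)=\frac1{2\pi i}\int_{\Re z=1}Z_c(1+it+z)P^z\Omega(z)\,dz.
$$
The integrand has a simple pole at $z=-it$. Its residue is $P^{-it}\Omega(-it)$, which is exactly the integral subtracted in the definition of $E_c(t)$. Let $0<\eta<1$. If $Z_c$ has no pole other than $1$ in the half-plane $\Re z\ge1-\eta$, and grows at most polynomially there, then moving the contour yields
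\begin{equation}\label{contour}
E_c(t)\ll P^{-\eta}\int_{\mathbb R}\frac{|Z_c(1-\eta+i(t+y))|}{(1+|y|)^3}\,dy.
\end{equation}

\begin{lemma}\label{primes}
If $\Theta<\theta<1$, then $E_\Lambda(t)\ll_\theta P^{\theta-1}\log(2+|t|)$ for all real $t$.
\end{lemma}

\begin{proof}
For $z=\sigma+iy$ with $-1\le\sigma\le2$, we have
$$
\frac{\zeta'}{\zeta}(z)=-\frac1{z-1}+\sum_{|\Im\rho-y|\le1}\frac1{z-\rho}+O(\log(2+|y|)),
$$
where the sum runs over nontrivial zeros and has $O(\log(2+|y|))$ terms; see \cite[Lemma 12.1 and Theorem 10.13]{MV}. If $\sigma\ge\theta$, each term is at most $1/(\theta-\Theta)$ in modulus. We may therefore use \eqref{contour} with $\eta=1-\theta$, and we have $Z_\Lambda(\theta+iy)\ll_\theta\log(2+|y|)$. This gives the result.
\end{proof}

We can now finish the proof of Theorem \ref{t4}. It is trivial for bounded $k$, so assume that $k$ is large. Let
$$
\mathcal A=\{n\in I_m:s(n)\le r\},\qquad\mathcal B=\{N\in I_{m+k}:s(N)>r+2\phi(k)\}.
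$$
By the first part of Lemma \ref{affine}, these sets are not linked. Lemma \ref{mixing} then shows that
\begin{equation}\label{general}
\frac{F(m,r)}{2^m}\left(1-\frac{F(m+k,r+2\phi(k))}{2^{m+k}}\right)\le64\max_{|t|\le4^{m+k}}|E_c(t)|^2.
\end{equation}
Taking $c=\Lambda$ and applying Lemma \ref{primes} proves Theorem \ref{t4}.

\section{Proving Theorem \ref{t2}}

Theorem A allows us to take $\theta=15/16$ in Theorem \ref{t4}. When one of the two factors on the left is at least $1/2$, we obtain a bound for the other. Thus there is a constant $C_1$ such that, for all integers $x\ge0$ and $h\ge1$,
\begin{align}
\#\{n\in I_x:s(n)<\mu(x+h)-2\phi(h)\}&\le C_1(x+h)^22^{-h/8}\cdot2^x,\label{lower}\\
\#\{n\in I_{x+h}:s(n)>\mu(x)+2\phi(h)\}&\le C_1(x+h)^22^{-h/8}\cdot2^{x+h}.\label{upper}
\end{align}
So $s(n)$ can be widely spread over $I_m$ only if $\mu$ falls steeply near $m$. We will see that this is rare, because $\mu$ is nonnegative and, by \eqref{rise}, rises slowly.

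Let $M$, $k$ and $\lambda$ be as in Theorem \ref{t2}, and put $w=k/\log k$. By \eqref{phi}, there is a constant $C_2\ge1$ with
\begin{equation}\label{C2}
\phi(h)\le\frac{C_2h}{\log h}\qquad(h\ge2).
\end{equation}
In particular, $\phi(jk)\le C_2jw$ for every integer $j\ge1$.

\begin{definition}
An integer $m\in[M,2M)$ is \emph{regular} if
\begin{align*}
\mu(m+jk)&\ge\mu(m)-j\lambda w&&\mbox{for all integers }j\ge1,\\
\mu(m-jk)&\le\mu(m)+j\lambda w&&\mbox{for all integers }1\le j\le m/k.
\end{align*}
\end{definition}

\begin{lemma}\label{regular}
All but $O(M/\lambda)$ integers in $[M,2M)$ are regular.
\end{lemma}

\begin{proof}
Every irregular $m$ is an endpoint of an interval $[x,y]$ with integer endpoints such that
\begin{equation}\label{fall}
0\le x<2M,\qquad y-x\ge k,\qquad\mu(x)-\mu(y)>\frac{\lambda(y-x)}{\log k}.
\end{equation}
Since $\mu(y)\ge0$, $\mu(x)\le\phi(2M)\ll M/\log M$ and $k\le M$, every such interval has $y\ll M$. In particular, there are only finitely many.

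Go through these intervals in order of decreasing length, keeping each one that is disjoint from those already kept. Denote the kept intervals, from left to right, by $[x_1,y_1],\ldots,[x_p,y_p]$, and let $S$ be their total length. Every interval satisfying \eqref{fall} meets a kept interval that is at least as long, and so lies in the concentric interval of three times that length. Hence there are at most $3S+p\le4S$ irregular integers.

Put $y_0=0$. By \eqref{rise}, \eqref{C2} and the monotonicity of $\phi$,
$$
\mu(x_i)-\mu(y_{i-1})\le\phi(y_i-y_{i-1})\le\frac{C_2(y_i-y_{i-1})}{\log k},
$$
because $y_i-y_{i-1}\ge k$. Adding these rises and the falls in \eqref{fall}, and using $\mu(0)=0$, we find that
$$
0\le\mu(y_p)\le\frac{C_2y_p-\lambda S}{\log k}.
$$
Therefore $S\le C_2y_p/\lambda\ll M/\lambda$.
\end{proof}

The next lemma bounds both tails at a regular $m$. For use in Section \ref{main}, the lower tail is also estimated in the subsequent dyadic intervals.

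\begin{lemma}\label{tails}
Assume that $\lambda>4C_2$, and put $\tau=3\lambda w$. If $m$ is regular and $j\ge1$ is an integer, then
\begin{equation}\label{tail1}
F(m+i,\mu(m)-j\tau)\le2^{m+i-jk/16-1}\qquad(0\le i\le jk)
\end{equation}
and
\begin{equation}\label{tail2}
2^m-F(m,\mu(m)+j\tau)\le2^{m-jk/16-1}.
\end{equation}
\end{lemma}

\begin{proof}
We have $m+2jk\le4jM$ and $2^{-jk/16}\le M^{-3j}$. Hence, for large $M$ and every $j\ge1$,
\begin{equation}\label{small}
C_1(m+2jk)^22^{-jk/8}\le16C_1j^2M^{2-3j}\,2^{-jk/16}\le2^{-jk/16-1}.
\end{equation}

Apply \eqref{lower} with $x=m+i$ and $h=2jk-i$, so that $jk\le h\le2jk$. Regularity gives
$$
\mu(x+h)-2\phi(h)\ge\mu(m)-2j\lambda w-4C_2jw>\mu(m)-j\tau.
$$
Together with \eqref{small}, this proves \eqref{tail1}.

If $jk\le m$, apply \eqref{upper} with $x=m-jk$ and $h=jk$. Here
$$
\mu(x)+2\phi(h)\le\mu(m)+j\lambda w+2C_2jw\le\mu(m)+j\tau,
$$
and \eqref{tail2} follows from \eqref{small}. If $jk>m$, then every $n\in I_m$ has $s(n)\le\phi(jk)\le j\tau$ by \eqref{brauer}, so the left-hand side of \eqref{tail2} is zero.
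\end{proof}

If $\lambda>12C_2$, Theorem \ref{t2} follows from Lemmas \ref{regular} and \ref{tails}, used with $\lambda/3$ in place of $\lambda$ and with $i=0$. If $\lambda\le12C_2$, there is nothing to prove, since every $m$ may then be counted as an exception.

\section{Proving Theorem \ref{t1} and Corollary \ref{c1}}\label{main}

We must compare $m+\mu(m)$ with $R(n)$. The function $D(r)$ counts integers of all sizes, so the task is to show that integers much larger than $2^m$ contribute little to it when $r$ is near $m+\mu(m)$. We begin with a simple growth estimate.

\begin{lemma}\label{growth}
For integers $r\ge0$, we have $D(r+1)\ge\frac32D(r)$. Consequently, $d(r)\ge D(r)/3$, and $R(2x)\le R(x)+2$ for all $x\ge1$.
\end{lemma}

\begin{proof}
If $\ell(n)\le r$, then both $2n$ and the odd member of $\{n,n+1\}$ have chains of length at most $r+1$. This produces $D(r)$ even integers and at least $D(r)/2$ odd ones. The consequences follow from $d(r)=D(r)-D(r-1)$ and $(3/2)^2>2$.
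\end{proof}

\begin{lemma}\label{total}
In the setting of Lemma \ref{tails}, assume also that $\tau\le k/100$. If $m$ is regular, then
$$
D(m+\mu(m)-\tau)<2^{m+1}\qquad\mbox{and}\qquad D(m+\mu(m)+\tau)<2^{m+4\tau+2}.
$$
Moreover, $|R(n)-m-\mu(m)|\le\tau+4$ for every $n\in I_m$.
\end{lemma}

\begin{proof}
Let $p\in\{0,2\}$ and $L=m+\mu(m)+(p-1)\tau$. The contribution of $I_{m+i}$ to $D(L)$ is
$$
F(m+i,\mu(m)+(p-1)\tau-i).
$$
For an integer $i\ge2p\tau$, put $j=1+\lfloor i/(2\tau)\rfloor$. Then
$$
j\tau\le\tau+\frac i2\le i-(p-1)\tau\qquad\mbox{and}\qquad jk\ge\frac{ik}{2\tau}\ge50i.
$$
By \eqref{tail1}, the contribution is at most $2^{m+i-jk/16-1}\le2^{m-2i-1}$. These bounds sum to less than $2^m$. All the remaining integers are smaller than $2^{m+\lceil2p\tau\rceil}$. Thus
$$
D(L)<2^{m+1+\lceil2p\tau\rceil},
$$
which proves the first two assertions.

The first of them gives $R(2^{m+1})>m+\mu(m)-\tau$, while the definition of $\mu(m)$ gives $R(2^{m-1})\le m+\mu(m)$. For $n\in I_m$, Lemma \ref{growth} shows that
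$$
R(2^{m+1})-2\le R(n)\le R(2^{m-1})+4,
$$
and the last assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Write $W(x)=\log\log x/\log\log\log x$. Let $M$ run through the large powers of $2$, and choose
$$
k=\lceil48\log_2M\rceil,\qquad\lambda=\min\Big\{\log k,\ \inf_{n\ge2^M}\psi(n)\Big\}^{1/2},\qquad\tau=\frac{3\lambda k}{\log k}.
$$
Then $\lambda\to\infty$, $\tau\to\infty$ and $\tau=o(k)$, so Lemmas \ref{tails} and \ref{total} apply for large $M$. For $2^M\le n<2^{2M}$, we have
$$
\tau\ll\psi(n)^{1/2}W(n)\qquad\mbox{and}\qquad\tau=o(\log\log n).
$$

For $M\le m<2M$, call $n\in I_m$ exceptional if $m$ is irregular, or if $|s(n)-\mu(m)|>\tau$, or if $D(\ell(n))<2^{m-\tau}$. Fewer than $2^{m-\tau}$ integers have the last property, since they are all counted by $D(r)$ for the largest integer $r$ with $D(r)<2^{m-\tau}$. The reciprocals of the elements of $I_m$ are at most $2^{-m}$. By Lemmas \ref{regular} and \ref{tails}, the sum of the reciprocals of the exceptional integers in $[2^M,2^{2M})$ is therefore
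$$
\ll\frac M\lambda+M\left(2^{-k/16}+2^{-\tau}\right)=o(M).
$$
Summing over the powers of two $M\le\log_2x$ shows that the exceptional integers have logarithmic density zero.

If $n$ is large and not exceptional, Lemma \ref{total} gives
$$
|\ell(n)-R(n)|\le2\tau+4\le\psi(n)W(n).
$$
In addition, by Lemmas \ref{growth} and \ref{total},
$$
\frac{2^{m-\tau}}3\le d(\ell(n))\le D(m+\mu(m)+\tau)<2^{m+4\tau+2}.
$$
Since $2^\tau=(\log n)^{o(1)}$, the proof is complete.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c1}]
For large $x$, put $\psi(x)=\inf_{y\ge x}(B(y)/W(y))^{1/2}$. This function is nondecreasing and tends to infinity, and $\psi(x)W(x)=o(B(x))$. A set of logarithmic density zero has lower density zero. Hence there is a sequence of values of $x$ tending to infinity along which only $o(x)$ integers $n\le x$ are exceptions to Theorem \ref{t1}.

For each fixed integer $h\ge1$ and all $n\in[2^{-h}x,x]$, Lemma \ref{growth} gives $0\le R(x)-R(n)\le2h$. As $W$ is eventually increasing and $B(x)\to\infty$, it follows that $(\ell(n)-R(x))/B(x)$ tends to zero in probability along our sequence. So does the difference of two independent copies of $(\ell(n)-A(x))/B(x)$. Two independent variables with the limiting law are therefore almost surely equal, which means that this law is a point mass.
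\end{proof}

\section{Proving Theorem \ref{t3}}

Over long ranges, the upper bound \eqref{rise} matches the average growth of $\mu$. This forces it to be nearly an equality most of the time.

\begin{lemma}\label{slope}
Let $k=k(M)$ be an integer with $k=o(M)$ and $\log k\sim\log M$. For all but $o(M)$ integers $m\in[M,2M)$, both $\mu(m+k)-\mu(m)$ and $\mu(m)-\mu(m-k)$ equal $(1+o(1))k/\log_2M$.
\end{lemma}

\begin{proof}
By \eqref{rise} and \eqref{phi}, we have $\mu(m+k)-\mu(m)\le(1+o(1))k/\log_2M$ uniformly in $m$. On the other hand, Erd\H{o}s' estimate $\mu(m)\sim m/\log_2m$ gives
$$
\sum_{M\le m<2M}\big(\mu(m+k)-\mu(m)\big)=\sum_{i=0}^{k-1}\big(\mu(2M+i)-\mu(M+i)\big)\sim\frac{kM}{\log_2M}.
$$
The differences between the upper bound and the individual terms are thus nonnegative and have mean $o(k/\log M)$. Markov's inequality proves the first estimate. The second follows on shifting $m$ by $k=o(M)$.
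\end{proof}

Now let $t$ be as in Theorem \ref{t3} and fix $0<\varepsilon<1$.

For the lower bound, take $k=\lceil(1+\varepsilon)t\log_2M\rceil$. By Lemma \ref{slope}, all but $o(M)$ values of $m$ satisfy $\mu(m-k)\le\mu(m)-t$. Since $s(2^kn)\le s(n)$, for these $m$ we have
$$
F(m,\mu(m)-t)\ge F(m-k,\mu(m-k))\ge2^{m-k-1}=2^mm^{-(1+\varepsilon+o(1))t}.
$$

For the upper bound, which is trivial if $\Theta=1$, fix $\theta\in(\Theta,1)$ and take $k=\lfloor(1-\varepsilon)t\log_2M\rfloor$. By Lemma \ref{slope} and \eqref{phi}, all but $o(M)$ values of $m$ satisfy
$$
\mu(m+k)-2\phi(k)\ge\mu(m)-(1+o(1))\frac k{\log_2M}>\mu(m)-t.
$$
For $r=\mu(m)-t$, the second factor in Theorem \ref{t4} then exceeds $1/2$, so that
$$
\frac{F(m,\mu(m)-t)}{2^m}\ll_\theta M^22^{-2(1-\theta)k}=m^{-(2(1-\theta)(1-\varepsilon)+o(1))t}.
$$
Letting $\varepsilon\to0$ and $\theta\to\Theta$ sufficiently slowly as $M\to\infty$ completes the proof of Theorem \ref{t3}.

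\section{Proving Theorem \ref{t5}}\label{mean}

Both assertions follow from the next lemma, with different choices of $k$ and $c$.

\begin{lemma}\label{telescope}
Let $k=k(M)\le M$ tend to infinity. Suppose that, for one of the two choices of $c$, we have $E_c(t)\ll1/M$ whenever $|t|\le2^{6M}$. Then the average in Theorem \ref{t5} is $O(k/\log k)$.
\end{lemma}

\begin{proof}
Let $M\le m<2M$. We apply \eqref{general} to the pairs $(I_m,I_{m+k})$ and $(I_{m-k},I_m)$, as in the derivation of \eqref{lower} and \eqref{upper}. This shows that all but $O(2^m/M^2)$ integers $n\in I_m$ satisfy
$$
\mu(m+k)-2\phi(k)\le s(n)\le\mu(m-k)+2\phi(k).
$$
By \eqref{rise}, the median $\mu(m)$ lies in the same interval. For the remaining $n$, we use the bound $|s(n)-\mu(m)|\le\phi(m)\ll M$. Hence
$$
\frac1{2^m}\sum_{n\in I_m}|s(n)-\mu(m)|\le\mu(m-k)-\mu(m+k)+4\phi(k)+O(1).
$$
Since $\mu\ge0$, summing the differences gives
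$$
\sum_{M\le m<2M}\big(\mu(m-k)-\mu(m+k)\big)\le\sum_{M-k\le m<M+k}\mu(m)\le2k\phi(2M)\ll\frac{kM}{\log M}.
$$
We conclude by dividing by $M$ and using \eqref{phi}.
\end{proof}

For the first assertion of Theorem \ref{t5}, take $c=\Lambda$ and $k=\lceil32\log_2M\rceil$. Theorem A and Lemma \ref{primes} with $\theta=15/16$ give $E_\Lambda(t)\ll M2^{-k/16}\le1/M$ in the required range.

For the second assertion, take $c=1$. We use the Vinogradov--Korobov bound in the form proved by Ford \cite[Theorem 1]{ford}:
$$
|\zeta(\sigma+iy)|\le76.2\,|y|^{4.45(1-\sigma)^{3/2}}(\log|y|)^{2/3}\qquad(1/2\le\sigma\le1,\ |y|\ge3).
$$
Allowing for the pole at $1$, we deduce that, uniformly for $0<\eta\le1/4$ and all real $y$,
$$
\zeta(1-\eta+iy)\ll\eta^{-1}(2+|y|)^{5\eta^{3/2}}\log(2+|y|).
$$
Since $2+|t+y|\le(2+|t|)(1+|y|)$ and $5\eta^{3/2}<1$, formula \eqref{contour} yields
$$
E_1(t)\ll2^{-k\eta}\eta^{-1}(2+|t|)^{5\eta^{3/2}}\log(2+|t|).
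$$
Choose
$$
\eta=\left(\frac{\log_2M}M\right)^{2/3},\qquad k=\left\lceil\frac{33\log_2M}\eta\right\rceil\asymp M^{2/3}(\log M)^{1/3}.
$$
For $|t|\le2^{6M}$, we obtain $E_1(t)\ll M^{-33}\cdot M\cdot M^{30}\cdot M=1/M$. As $k/\log k\asymp(M/\log M)^{2/3}$, Lemma \ref{telescope} completes the proof of Theorem \ref{t5}.

\medskip
\noindent
\textbf{Remark.}
Linking arbitrary dense sets requires multipliers with $\gg\log m$ binary digits. Indeed, let $k\le\frac13\log_2m$ with $m$ large. Dirichlet's theorem on simultaneous approximation provides $t\in[100,2^{m/2}]$ such that $p^{it}=1+O(1/m)$ for all primes $p<2^{k+1}$. Then $(an+b)^{it}=n^{it}+o(1)$ whenever $n\in I_m$ and $0\le b<a<2^{k+1}$. The sets
$$
\{n\in I_m:\Re\,n^{it}>1/2\}\qquad\mbox{and}\qquad\{N\in I_{m+k}:\Re\,N^{it}<-1/2\}
$$
have relative densities bounded away from zero, yet they are not linked. This explains why our argument stops at the scale $\log\log n/\log\log\log n$.

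\end{document}
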